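\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\setminus}{\smallsetminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A short proof of the classification of rod complements]{A short proof of the geometric classification of rod complements in the $3$-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A rod packing in a crystal determines a link of closed geodesics, or rods, in the flat $3$-torus. Hui determined which of these links have hyperbolic complement by analysing essential spheres, discs, tori and annuli. We give a shorter proof of her classification. Every rod complement fibres over the circle, and in the fibre the rods appear as points moving with constant velocities. Thurston's theorem on mapping tori then reduces the problem to a determinant and an angle count in the plane.
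\end{abstract}

\maketitle

\section{Introduction}

Many crystals contain straight chains of atoms, and O'Keeffe and Andersson~\cite{OA} described such crystals by periodic packings of cylinders. Modulo the lattice of periods, the axes of the cylinders form a finite collection of disjoint closed geodesics in the $3$-torus $\TT^3$. These geodesics are called rods.

Hui and Purcell~\cite{HP} began the study of the geometry of rod complements and settled several families, using links in the $3$-sphere. Hui~\cite{Hui} then classified all rod complements. Her classification has since been used to study their JSJ decompositions~\cite{BDHH} and their volumes~\cite{DHP, RM}.

This paper gives a simpler proof of the classification. The central statement is the following, which is \cite[Theorem~3.1]{Hui} when $n\geq 3$. Our argument treats all $n$ at once.

\begin{named}{Theorem~\ref{Thm:Main}}
Let $M$ be the complement of $n\geq 1$ disjoint rods in $\TT^3$. Then $M$ has a complete hyperbolic structure if and only if
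\begin{enumerate}
\item[(A)] some three of the rods have linearly independent directions, and
\item[(B)] no two of the rods are linearly isotopic in the complement of the remaining rods.
\end{enumerate}
\end{named}

We also recover the rest of the classification, \cite[Theorem~4.1]{Hui}.

\begin{named}{Theorem~\ref{Thm:Full}}
The complement of $n\geq 1$ disjoint rods in $\TT^3$ is
\begin{enumerate}
\item hyperbolic exactly when \textup{(A)} and \textup{(B)} both hold;
\item Seifert fibred exactly when all the rods have the same direction;
\item toroidal exactly when \textup{(A)} or \textup{(B)} fails.
\end{enumerate}
\end{named}

The substance lies in the sufficiency of (A) and (B). In \cite{Hui} this is proved by checking the four hypotheses of Thurston's hyperbolization theorem for Haken manifolds. Spheres and discs are excluded first. Tori are compressed in $\TT^3$ and surgered, which leads to solid tori and to balls with knotted tunnels. Annuli are then divided into cases by the positions and slopes of their boundaries.

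We observe instead that $M$ fibres over the circle, so it is enough to show that the monodromy has no periodic essential curve. The fibre is a punctured torus, which has only two kinds of essential curve. A periodic non-separating curve forces all the directions into a plane. A periodic separating curve encloses two punctures with equal velocities, and an angle count shows that no puncture with a different velocity can pass between them. Either way, (A) or (B) fails. This argument, given in Section~\ref{Sec:Sufficient}, involves no cutting and pasting of surfaces and uses no result of \cite{Hui} or \cite{HP}. Its only deep input is the fibred case of hyperbolization, together with the Nielsen--Thurston classification on which that case rests.

The proof draws on two earlier ideas. Llibre and MacKay~\cite{LM} applied Nielsen--Thurston theory to torus homeomorphisms having three periodic orbits with non-collinear rotation vectors. Our velocities are rotation vectors, and their use to rule out reducing curves goes back to that work. Rotation vectors alone cannot detect condition (B), which depends on the positions of the rods. For this we use Lemma~\ref{Lem:Angle}, a planar counterpart of an idea in Hui's treatment of annuli \cite[Proposition~3.10, Case~1]{Hui}: a line that crosses the flat strip between two parallel lines does so only once, and therefore obstructs other strips between them as well. Yoshida~\cite{Yoshida} has recently proved an analogue of Theorem~\ref{Thm:Main} for weaves in the thickened torus, by normal surface methods.

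\section{Preliminaries}

We write $\TT^k=\RR^k/\ZZ^k$. A \emph{rod} is the image in $\TT^3$ of a straight line whose direction is a nonzero integer vector. Its \emph{lifts} are the components of its preimage in $\RR^3$. Throughout, $R_1,\dots,R_n$ are disjoint rods with $n\geq1$, the vector $v_i\in\ZZ^3$ is a primitive direction vector of $R_i$, and
\[ M=\TT^3\setminus(R_1\cup\dots\cup R_n). \]
The lifts of these rods form a locally finite, $\ZZ^3$-invariant family of disjoint lines.

\begin{definition}
Distinct rods $R_i$ and $R_j$ are \emph{linearly isotopic in the complement of the remaining rods} if there is $e\in\RR^3$ such that $R_j=R_i+e$ and no circle $R_i+se$, $0\leq s\leq 1$, meets a rod other than $R_i$ and $R_j$. Such rods are necessarily parallel.
\end{definition}

\begin{definition}
Let $N(R_i)$ be a thin open tubular neighbourhood of $R_i$. An embedded torus in $M$ is \emph{essential} if it is $\pi_1$-injective and is not isotopic to any $\partial N(R_i)$. If there is such a torus, $M$ is \emph{toroidal}. We call $M$ \emph{Seifert fibred} if the compact manifold $\TT^3\setminus\bigcup_i N(R_i)$ is.
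\end{definition}

\begin{definition}
Let $P\subset\TT^2$ be finite and nonempty. A simple closed curve in $\TT^2\setminus P$ is \emph{essential} if it cannot be homotoped, in $\TT^2\setminus P$, into a small neighbourhood of a puncture. Equivalently, either it is non-separating or it bounds a disc in $\TT^2$ containing at least two points of $P$.
\end{definition}

We quote two standard results.

\begin{theorem}[Thurston]\label{Thm:Thurston}\
\begin{enumerate}
\item Let $P\subset\TT^2$ be finite and nonempty, and let $f$ be an orientation-preserving diffeomorphism of $F=\TT^2\setminus P$. Suppose there is no essential curve $c$ and integer $m\geq1$ with $f^m(c)$ isotopic to $c$ in $F$. Then the mapping torus of $f$ has a complete hyperbolic structure of finite volume.
\item If the interior of a compact orientable $3$-manifold has a complete hyperbolic structure, then every embedded $\pi_1$-injective torus in it is boundary-parallel.
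\end{enumerate}
\end{theorem}

In (1), the class of $f$ is neither of finite order nor reducible, so it is pseudo-Anosov by the Nielsen--Thurston classification \cite[Theorem~13.2]{FM}. The conclusion is then the hyperbolization theorem for mapping tori \cite{ThurstonII}; see also \cite{Otal} and \cite[Theorem~13.1.1]{Hubbard}. Part (2) is the easy direction of hyperbolization~\cite{Thurston82}.

We now choose coordinates. For a large integer $K$, the form $K^2x+Ky+z$ vanishes on none of the $v_i$. The map $(x,y,z)\mapsto(x,y,K^2x+Ky+z)$ lies in $\mathrm{SL}_3(\ZZ)$, so it induces a diffeomorphism of $\TT^3$ that preserves rods, linear independence and linear isotopies. We may therefore assume that \emph{every $v_i$ has nonzero last coordinate}.

Write $\TT^3=\TT^2\times\RR/\ZZ$ and regard the last coordinate $t$ as time. The rods cross the level $t=0$ in a finite nonempty set $P\subset\TT^2$. Put $F=\TT^2\setminus P$, and let $\widetilde P\subset\RR^2$ be the preimage of $P$. The lifts of the rods are the lines
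\[ L_a=\{(a+t\nu_a,\,t): t\in\RR\},\qquad a\in\widetilde P, \]
for certain vectors $\nu_a\in\RR^2$, which we call \emph{velocities}. Two lifts are parallel exactly when their velocities agree.

\begin{lemma}\label{Lem:Fibre}
There is an isotopy $(\phi_t)_{t\in\RR}$ of $\TT^2$ with $\phi_0=\id$ and $\phi_{t+1}=\phi_t\phi_1$, such that $\phi_t(a)=a+t\nu_a$ modulo $\ZZ^2$ for all $a\in\widetilde P$. The time coordinate exhibits $M$ as the mapping torus of $\phi_1|_F$.
\end{lemma}

\begin{proof}
Using a partition of unity, choose a smooth vector field on $\TT^3$ that has $t$-component $1$ and is tangent to the rods. Its flow preserves each rod, and in time $t$ carries $(x,0)$ to a point $(\phi_t(x),t)$. This defines the isotopy. The map $(x,t)\mapsto(\phi_t(x),t)$ identifies $F\times[0,1]/\bigl((x,1)\sim(\phi_1(x),0)\bigr)$ with $M$.
\end{proof}

In particular $\pi_1(F)$, which is free of rank $|P|+1\geq2$, injects into $\pi_1(M)$.

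\section{Any number of rods in the $3$-torus}

\begin{theorem}\label{Thm:Main}
Let $M$ be the complement of $n\geq 1$ disjoint rods in $\TT^3$. Then $M$ has a complete hyperbolic structure if and only if
\begin{enumerate}
\item[(A)] some three of the rods have linearly independent directions, and
\item[(B)] no two of the rods are linearly isotopic in the complement of the remaining rods.
\end{enumerate}
\end{theorem}

We treat the two directions in turn and assemble the proof at the end of the section.

\subsection{Necessity of the two conditions}

When a condition fails, we use the same tori as \cite{Hui}. The fibration gives a single reason why both are essential.

\begin{lemma}\label{Lem:Torus}
Let $T\subset M$ be an embedded torus transverse to the levels of $t$. If a component $c$ of $T\cap F$ is essential in $F$, then $T$ is essential in $M$.
\end{lemma}

\begin{proof}
The map $t\colon T\to\RR/\ZZ$ is a fibre bundle, so $c$ generates the kernel of $\pi_1(T)\to\pi_1(\RR/\ZZ)$. Hence every element of the kernel of $\pi_1(T)\to\pi_1(M)$ is a power of $c$. But $c$ has infinite order in $\pi_1(F)\leq\pi_1(M)$, so $T$ is $\pi_1$-injective.

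Suppose $T$ is isotopic to $\partial N(R_i)$. Then $c$ is homotopic in $M$ to a loop on $\partial N(R_i)$ of degree zero over $\RR/\ZZ$, that is, to a power of a meridian. Lift this homotopy to the infinite cyclic cover $F\times\RR$ and project it to $F$. It moves $c$ into a neighbourhood of a puncture, a contradiction.
\end{proof}

\begin{proposition}\label{Prop:Necessary}
If \textup{(A)} or \textup{(B)} fails, then $M$ is toroidal.
\end{proposition}

\begin{proof}
Suppose (A) fails. Then some primitive integer linear form vanishes on every $v_i$. It induces a map $\TT^3\to\RR/\ZZ$ whose fibres are flat tori, and each rod lies in one fibre. Let $T$ be a fibre containing no rod. It is tangent to $v_1$, hence transverse to the levels of $t$. It meets $F$ in closed geodesics of $\TT^2$, which are non-separating, so Lemma~\ref{Lem:Torus} applies.

Suppose (B) fails, and let $R_i+se$, $0\leq s\leq1$, be a linear isotopy from $R_i$ to $R_j$. Adding a multiple of $v_i$ to $e$, we may take $e\in\RR^2\times\{0\}$. Each circle $R_i+se$ equals $R_i$, equals $R_j$, or misses all the rods. After passing to a subinterval and rescaling, we may assume that it misses all the rods for $0<s<1$. The circles are then pairwise disjoint, since $R_i+se=R_i+s'e$ with $s<s'$ would give $R_i+(s'-s)e=R_i$. Thus they form an embedded annulus.

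Let $E\subset\RR^2\times\{0\}$ be a thin elliptical neighbourhood of the segment $[0,e]$. Then $R_i+E$ is an embedded solid torus that contains $R_i$ and $R_j$ and meets no other rod. Its boundary is transverse to the levels of $t$, and meets $F$ in curves each enclosing two punctures. Again Lemma~\ref{Lem:Torus} applies.
\end{proof}

\subsection{Sufficiency of the two conditions}\label{Sec:Sufficient}

The first lemma says that a point moving along a straight line cannot pass between the fixed ends of a string without touching it, provided the string stays in a bounded region.

\begin{lemma}\label{Lem:Angle}
Let $\alpha_t\colon[0,1]\to\RR^2$, $t\in\RR$, be a continuous family of paths from $a$ to $b$, all contained in one bounded set. Let $q(t)=q_0+t\xi$ with $\xi\neq0$, and suppose that for each $t$ the path $\alpha_t$ misses $q(t)$. Then $q(t)$ never lies on the segment $[a,b]$.
\end{lemma}

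\begin{proof}
Let $\theta(t)$ be the signed angle through which $\alpha_t(s)-q(t)$ turns as $s$ runs from $0$ to $1$. The function $\theta$ is continuous. It tends to $0$ as $t\to\pm\infty$, because the paths lie in a fixed disc and $q(t)$ goes to infinity.

Let $\theta_a(t)$ and $\theta_b(t)$ be continuous arguments of $a-q(t)$ and $b-q(t)$. Then $\theta-(\theta_b-\theta_a)$ is continuous with values in $2\pi\ZZ$, so it is constant. Hence $\theta_a$ and $\theta_b$ change by the same amount as $t$ runs over $\RR$. The line traced by $q$ misses $a$ and $b$, and this change is $\pi$ for a point on its left and $-\pi$ for a point on its right. So $a$ and $b$ lie strictly on the same side of the line.
\end{proof}

\begin{lemma}\label{Lem:Strip}
Let $S\subset\RR^3$ be the closed flat strip between distinct parallel lifts $L$ and $L'$. If every lift that meets $S$ is parallel to $L$, then \textup{(A)} or \textup{(B)} fails.
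\end{lemma}

\begin{proof}
Suppose $L$ and $L'$ cover the same rod, so that $L'=L+e$ with $e\in\ZZ^3$. The translates $S+ke$, $k\in\ZZ$, fill a plane $\Pi$. By $\ZZ^3$-invariance, every lift meeting $\Pi$ is parallel to $L$. A line that misses $\Pi$ is parallel to $\Pi$. Hence all lifts are parallel to $\Pi$, and (A) fails.

Suppose $L$ and $L'$ cover different rods. The lifts meeting $S$ are finitely many parallel lines contained in $S$. List them in order from $L$ to $L'$. Some two consecutive ones cover different rods, and the open strip between these two meets no lift. Sliding one to the other across this strip projects to a linear isotopy, so (B) fails.
\end{proof}

\begin{proposition}\label{Prop:Sufficient}
Suppose $\phi_1^m(c)$ is isotopic to $c$ in $F$, for some essential curve $c$ and some $m\geq1$. Then \textup{(A)} or \textup{(B)} fails.
\end{proposition}

\begin{proof}
We first adjust the isotopy so that $c$ returns exactly to itself. Since $\phi_1^m=\phi_m$, isotopy extension gives an isotopy $(g_s)_{0\leq s\leq1}$ of $\TT^2$, fixing $P$, with $g_0=\id$ and $\phi_mg_1(c)=c$. Put $\psi_t=\phi_tg_{t/m}$ for $0\leq t\leq m$, and extend to all real $t$ by the rule $\psi_{t+m}=\psi_t\psi_m$. Then $\psi_m(c)=c$, and $\psi_t$ agrees with $\phi_t$ on $P$ for every $t$.

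\smallskip
\textbf{Case 1:} $c$ is non-separating. Its class $u\in H_1(\TT^2)=\ZZ^2$ is nonzero and is fixed by $\psi_m$, so $\psi_m$ preserves the orientation of $c$. The curves $\psi_t(c)\times\{t\}$, $0\leq t\leq m$, therefore define a map of a torus into $\TT^3$ that misses the rods. This map sends a basis of the fundamental group of the torus to $(u,0)$ and $(w,m)$ in $\ZZ^3$, for some $w\in\ZZ^2$. Computing its algebraic intersection number with $R_i$ gives
\[ \det\bigl((u,0),\,(w,m),\,v_i\bigr)=0. \]
The vectors $(u,0)$ and $(w,m)$ are independent, so every $v_i$ lies in the plane they span. Thus (A) fails.

\smallskip
\textbf{Case 2:} $c$ bounds a disc in $\TT^2$ containing at least two points of $P$. This disc is preserved by $\psi_m$, since the other side of $c$ is not a disc. Lift it to a closed disc $D\subset\RR^2$, and lift $\psi_t$ to an isotopy $\Psi_t$ of $\RR^2$ with $\Psi_0=\id$. The maps $\Psi_t$ commute with integer translations, and for some $w\in\ZZ^2$ we have
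\[ \Psi_{t+m}=\Psi_t\Psi_m,\qquad \Psi_m(D)=D+w. \]
Pass to the frame moving with velocity $\nu=w/m$ by setting $h_t(x)=\Psi_t(x)-t\nu$. Then
\[ h_{t+m}(D)=h_t(D),\qquad\text{and}\qquad h_t(p)=p+t(\nu_p-\nu)\quad\text{for all } p\in\widetilde P. \]
By the first equation, the discs $h_t(D)$ all lie in one bounded set. By the second, it follows that $\nu_p=\nu$ for every $p\in\widetilde P\cap D$.

Choose distinct $a,b\in\widetilde P\cap D$ and a path $\alpha$ from $a$ to $b$ in $D$. Every $h_t$ fixes $a$ and $b$, so the paths $\alpha_t=h_t\circ\alpha$ run from $a$ to $b$ within a bounded set. The lifts $L_a$ and $L_b$ are parallel, and the strip between them is
\[ S=\{(x+t\nu,\,t): x\in[a,b],\ t\in\RR\}. \]
Let $L_p$ be any lift not parallel to them. Then $\nu_p\neq\nu$, so $p\notin D$, and $\alpha_t$ misses $h_t(p)$ because $h_t$ is injective. By Lemma~\ref{Lem:Angle}, the point $p+t(\nu_p-\nu)$ never lies on $[a,b]$. This says precisely that $L_p$ misses $S$. By Lemma~\ref{Lem:Strip}, (A) or (B) fails.
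\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
If (A) or (B) fails, then $M$ is toroidal by Proposition~\ref{Prop:Necessary}, so it has no complete hyperbolic structure by Theorem~\ref{Thm:Thurston}(2).

If (A) and (B) hold, then by Proposition~\ref{Prop:Sufficient} the map $\phi_1|_F$ satisfies the hypothesis of Theorem~\ref{Thm:Thurston}(1). Its mapping torus is $M$ by Lemma~\ref{Lem:Fibre}. Hence $M$ has a complete hyperbolic structure, of finite volume.
\end{proof}

\section{The full classification of rod complements}

\begin{theorem}\label{Thm:Full}
The complement of $n\geq 1$ disjoint rods in $\TT^3$ is
\begin{enumerate}
\item hyperbolic exactly when \textup{(A)} and \textup{(B)} both hold;
\item Seifert fibred exactly when all the rods have the same direction;
\item toroidal exactly when \textup{(A)} or \textup{(B)} fails.
\end{enumerate}
\end{theorem}

\begin{proof}
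Part (1) is Theorem~\ref{Thm:Main}. One direction of (3) is Proposition~\ref{Prop:Necessary}, and the other follows from (1) and Theorem~\ref{Thm:Thurston}(2).

For (2), suppose all the rods are parallel, which includes the case $n=1$. Translation in their common direction is a free circle action on the complement of round tubes about the rods, and its orbits form a Seifert fibration.

Conversely, suppose $M$ is Seifert fibred. Each $\partial N(R_i)$ is a union of regular fibres, any two regular fibres are freely homotopic up to orientation, and the cyclic subgroup of $\pi_1(M)$ generated by a regular fibre is normal \cite[\S3]{Scott}. A meridian of $R_i$ is represented by a loop around a puncture of $F$, which is nontrivial in $\pi_1(F)$. A free group of rank at least two has no nontrivial cyclic normal subgroup, so the fibres on $\partial N(R_i)$ are not meridians. The class of a regular fibre in $\pi_1(\TT^3)=\ZZ^3$ is therefore a nonzero multiple of $v_i$. This holds for every $i$, so the rods are parallel.
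\end{proof}

\section{Further discussion}

The proof also describes fibrations of a hyperbolic rod complement. Any primitive integer form $\tau$ that vanishes on no $v_i$ can serve as the time coordinate. The fibre is then a torus with $\sum_i|\tau(v_i)|$ punctures, and under (A) and (B) the monodromy is pseudo-Anosov by Proposition~\ref{Prop:Sufficient}. For example, take three disjoint rods parallel to the coordinate axes and $\tau=x+y+z$. In the coordinates $(x,y,\tau)$, the monodromy is the braid of three points moving on $\TT^2$ with velocities $(1,0)$, $(0,1)$ and $(0,0)$.

Like the original proof, ours shows that the hyperbolic structure exists without constructing it. It would be interesting to estimate the stretch factors of these constant-velocity braids from the directions and positions of the rods, and to compare the estimates with the volume bounds of \cite{DHP} and \cite{RM}.

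\end{document}
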